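\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ccP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator*{\secmin}{secmin}
\let\setminus=\smallsetminus

\begin{document}

\title[$r$-cross $t$-intersecting families via deleting a point]{$r$-cross $t$-intersecting families\\ via deleting a point}
\author{Claude}
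\date{Autonomous unpublished manuscript}

\begin{abstract}
Families $\cF_1,\dots,\cF_r$ of subsets of $[n]$ are $r$-cross $t$-intersecting if any $r$ sets, one from each family, have at least $t$ points in common. Gupta, Mogge, Piga, and Sch\"ulke found the largest sum of measures of such non-empty families, both for sets of bounded size and for non-increasing measures. We prove the two theorems by one short induction on $n$. In the induction step a random threshold decides which sets to keep, and the point $n$ is then deleted. For sets of size at most $k$ the same argument relaxes the hypothesis $n\geq 3k-t$ to $n>2k-t$.
\end{abstract}

\maketitle

\section{Introduction}

A family of sets is \emph{intersecting} if no two of its members are disjoint. The study of such families goes back to Erd\H{o}s, Ko, and Rado~\cite{EKR}.

\begin{theorem}
If $n\geq 2k$, then an intersecting family of $k$-subsets of $[n]$ has at most $\binom{n-1}{k-1}$ members.
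\end{theorem}

Hilton and Milner~\cite{HM} bounded the sum of the sizes of two non-empty families of $k$-sets in which every member of one meets every member of the other. More generally, $\cF_1,\dots,\cF_r\subseteq\ccP([n])$ are \emph{$r$-cross $t$-intersecting} if $|F_1\cap\dots\cap F_r|\geq t$ whenever $F_j\in\cF_j$ for all $j\in[r]$. Sizes may also be replaced by weights. By a \emph{measure on $[n]$} we mean a function $\mu\colon\{0,\dots,n\}\to\mathbb R_{\geq0}$, and we put $\mu(\cF)=\sum_{F\in\cF}\mu(|F|)$.

Gupta, Mogge, Piga, and Sch\"ulke~\cite{GMPS} showed in two settings that, for a suitable $a$, the sum of measures is maximised by one copy of the first and $r-1$ copies of the second of the families
\begin{align*}
\cA(n,a,t)&=\{F\subseteq[n]\colon |F\cap[a]|\geq t\}\,,\\
\cB(n,a)&=\{F\subseteq[n]\colon [a]\subseteq F\}\,.
\end{align*}
The purpose of this note is to give a simpler proof of their results. In the first setting the measures are arbitrary and the sets have bounded size. We write $\cF^{\leq k}$ for the family of members of $\cF$ with at most $k$ elements.

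\begin{theorem}\label{thm:bounded}
Let $r\geq2$ and $n,t\geq1$, and let $k_1,\dots,k_r\in[n]$ satisfy $n>k_i+k_j-t$ for all $i\neq j$. Let $\mu_1,\dots,\mu_r$ be measures on $[n]$. If the families $\cF_j\subseteq\ccP([n])^{\leq k_j}$, $j\in[r]$, are non-empty and $r$-cross $t$-intersecting, then
\begin{equation}\label{eq:bounded}
\sum_{j\in[r]}\mu_j(\cF_j)\leq\max\Big\{\mu_\ell\big(\cA(n,a,t)^{\leq k_\ell}\big)+\sum_{j\neq\ell}\mu_j\big(\cB(n,a)^{\leq k_j}\big)\Big\}\,,
\end{equation}
with $\ell\in[r]$ and $t\leq a\leq\min_{j\neq\ell}k_j$ in the maximum.
\end{theorem}

In~\cite[Theorem~1.2]{GMPS} this is proved under the hypothesis
\begin{equation}\label{eq:old}
n\geq2\max_i k_i+\secmin_i k_i-t\,,
\end{equation}
where $\secmin$ denotes the second smallest term, counted with multiplicity. Since $\secmin_i k_i\geq1$, condition~\eqref{eq:old} implies ours. Taking every $\mu_j$ to be the indicator function of $\{k\}$ gives the uniform case, which appears in~\cite{GMPS} for $n\geq3k-t$.

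\begin{cor}
Let $r\geq2$, $k\geq t\geq1$, and $n>2k-t$. Any non-empty $r$-cross $t$-intersecting families $\cF_1,\dots,\cF_r$ of $k$-subsets of $[n]$ satisfy
\[
\sum_{j\in[r]}|\cF_j|\leq\max_{t\leq a\leq k}\bigg\{\sum_{i=t}^{k}\binom ai\binom{n-a}{k-i}+(r-1)\binom{n-a}{k-a}\bigg\}\,.
\]
\end{cor}

The wider range of $n$ was known in several cases with $r=2$ or $t=1$. For $r=2$ the corollary is due to Wang and Zhang~\cite{WZ} and to Frankl and Kupavskii~\cite{FK}, and Li, Liu, Song, and Yao~\cite{LLSY} allowed each of the two families several set sizes. For $t=1$ the corollary is due to Shi, Frankl, and Qian~\cite{SFQ}, who need only that the families are pairwise cross intersecting. Their theorem was extended to different set sizes in~\cite{HP,JXXZ,ZF}. For $t\geq2$ the pairwise problem has a different answer; see~\cite{LZ,WLWF}.

In the second setting the sets are unrestricted and the measures are monotone. The following is~\cite[Theorem~1.4]{GMPS}. For two families and the counting measure it was found by Frankl and Wong~\cite{FW}.

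\begin{theorem}\label{thm:monotone}
Let $r\geq2$ and $n,t\geq1$, and let $\mu_1,\dots,\mu_r$ be non-increasing measures on $[n]$. If $\cF_1,\dots,\cF_r\subseteq\ccP([n])$ are non-empty and $r$-cross $t$-intersecting, then
\[
\sum_{j\in[r]}\mu_j(\cF_j)\leq\max\Big\{\mu_\ell\big(\cA(n,a,t)\big)+\sum_{j\neq\ell}\mu_j\big(\cB(n,a)\big)\Big\}\,,
\]
with $\ell\in[r]$ and $t\leq a\leq n$ in the maximum.
\end{theorem}

Both theorems are sharp, because the families on their right-hand sides satisfy the hypotheses. We deduce both from Proposition~\ref{prop:main}, whose proof uses no outside result.

\subsection{Idea of the proof}

We delete the point $n$ from all sets and give each $A\subseteq[n-1]$ the combined weight of $A$ and $A\cup\{n\}$. A set that contained $n$ thereby gains weight. Hence we can afford to keep it only with probability equal to its old weight divided by its new weight. We thin out two of the families in this way.

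After shifting, the deletion can spoil an intersection only if the sets taken from these two families cover $[n]$. Under the hypotheses of either theorem, the probabilities of two such sets add up to at most $1$. So a single random number can make all the decisions without ever keeping both. This property of the weights is inherited by the combined weights, and we continue by induction until all families but one consist of the ground set alone. If the ground set is then $[a]$, we have reached the configuration given by $\cA(n,a,t)$ and $\cB(n,a)$.

The proof in~\cite{GMPS} is the only earlier one we know for general $r$, $t$, and measures. It keeps the ground set fixed, chooses optimal families whose largest ``necessary intersection point'' is as small as possible, and lowers this point by exchanging sets. This takes a separate construction of new sets for each of the two theorems and a binomial estimate, which is the source of~\eqref{eq:old}. When the exchange stops, a structural argument and an induction on $r$ finish the proof. Our argument needs none of these steps.

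We do borrow the plan of eliminating the last relevant point of shifted families, together with the covering observation above. Both belong to the generating set method of Ahlswede and Khachatrian~\cite{AK} and are central in~\cite{GMPS}. Our condition~\eqref{eq:comp} is an abstract form of the inequalities between products of binomial coefficients which arise in that method (see, e.g.,~\cite{JXXZ}). Induction on $n$ for general weights was used by Borg~\cite{Borg} for the product problem, and rounding with a shared random threshold is standard in combinatorial optimisation~\cite{BTV}.

\section{Notation and preliminaries}

Throughout, $r\geq2$ and $t\geq1$ are fixed, $[n]=\{1,\dots,n\}$, and $\ccP([n])$ is the power set of $[n]$. For a non-empty family $\cF$, let $m(\cF)$ be the size of a smallest member. For a measure $\mu$ on $[n]$, define a measure $\mu'$ on $[n-1]$ by
\[
\mu'(x)=\mu(x)+\mu(x+1)\,.
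\]
If $a\leq n-1$, then membership in $\cA(n,a,t)$ or $\cB(n,a)$ does not depend on the point $n$, so
\begin{equation}\label{eq:lift}
\mu'\big(\cA(n-1,a,t)\big)=\mu\big(\cA(n,a,t)\big)\,,\qquad
\mu'\big(\cB(n-1,a)\big)=\mu\big(\cB(n,a)\big)\,.
\end{equation}

Call $\cF\subseteq\ccP([n])$ \emph{stable} if $(F\setminus\{n\})\cup\{z\}\in\cF$ whenever $n\in F\in\cF$ and $z\in[n]\setminus F$. The next fact is the usual shifting argument of~\cite{EKR}, and we include its proof.

\begin{fact}\label{fact:shift}
Any $r$-cross $t$-intersecting families $\cF_1,\dots,\cF_r\subseteq\ccP([n])$ can be replaced by stable $r$-cross $t$-intersecting families without changing the number of sets of any size in any family.
\end{fact}

\begin{proof}
Fix $z\in[n-1]$. In every family, move each $F$ with $n\in F$ and $z\notin F$ to $F^*=(F\setminus\{n\})\cup\{z\}$, unless $F^*$ is already in that family. If some family is not stable, then for a suitable $z$ this lowers the number of sets containing $n$. So it suffices to show that the operation preserves the intersection property.

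Let sets $F_j\in\cF_j$, $j\in[r]$, have intersection $I$, and suppose that their images have fewer than $t$ common points. Then $n\in I$, and the images intersect in exactly $I\setminus\{n\}$. Thus some $F_i$ has moved, and $z\notin F_i$. As $z\notin I$, the image of some $F_j$ misses $z$. This set has not moved, so $j\neq i$ and $F_j^*\in\cF_j$. Replacing $F_j$ by $F_j^*$ among the original sets gives the intersection $I\setminus\{n\}$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:bounded} and~\ref{thm:monotone}}

We use only the following property of the measures.

\begin{dfn}
Measures $\mu$ and $\nu$ on $[n]$ are \emph{compatible} if
\begin{equation}\label{eq:comp}
\mu(x)\nu(y)\leq\mu(x-1)\nu(y-1)\quad\text{for all $x,y\in[n]$ with $x+y\geq n+t$.}
\end{equation}
\end{dfn}

\begin{lemma}\label{lem:inherit}
If $\mu$ and $\nu$ are compatible on $[n]$, then $\mu'$ and $\nu'$ are compatible on $[n-1]$.
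\end{lemma}

\begin{proof}
Let $x,y\in[n-1]$ with $x+y\geq n-1+t$, and put $u_i=\mu(x-1+i)$ and $v_i=\nu(y-1+i)$ for $i=0,1,2$. Applying~\eqref{eq:comp} to $(x+1,y)$, $(x,y+1)$, and $(x+1,y+1)$ gives
\[
u_2v_1\leq u_1v_0\,,\qquad u_1v_2\leq u_0v_1\,,\qquad u_2v_2\leq u_1v_1\,.
\]
It follows that $u_2v_2\leq u_0v_0$: if $u_1v_1>0$, multiply the first two inequalities, and otherwise use the third. Comparing term by term, we obtain the required inequality $(u_1+u_2)(v_1+v_2)\leq(u_0+u_1)(v_0+v_1)$.
\end{proof}

The next lemma deletes the point $n$.

\begin{lemma}\label{lem:delete}
Let $\mu_1,\dots,\mu_r$ be measures on $[n]$ such that $\mu_1$ and $\mu_2$ are compatible. Let $\cF_1,\dots,\cF_r\subseteq\ccP([n])$ be non-empty and $r$-cross $t$-intersecting, with $m(\cF_1)<n$ and $m(\cF_2)<n$. Then there are $\cG_1,\dots,\cG_r\subseteq\ccP([n-1])$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
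\item\label{it:min} each $\cG_j$ is non-empty and $m(\cG_j)\leq m(\cF_j)$,
\item\label{it:cross} $\cG_1,\dots,\cG_r$ are $r$-cross $t$-intersecting, and
\item\label{it:sum} $\sum_j\mu_j'(\cG_j)\geq\sum_j\mu_j(\cF_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{fact:shift} we may assume that the families are stable. For $i\in\{1,2\}$ and $x\in[n]$ put
\[
q_i(x)=\frac{\mu_i(x)}{\mu_i(x-1)+\mu_i(x)}\,,
\]
where $0/0=0$. Then
\begin{equation}\label{eq:q}
q_1(x)+q_2(y)\leq1\quad\text{whenever }x+y\geq n+t\,.
\end{equation}
Indeed, this is trivial if a denominator vanishes, and otherwise clearing denominators turns it into~\eqref{eq:comp}.

Choose $\theta_1\in[0,1]$ uniformly at random and let $\theta_2=1-\theta_1$. For $i\in\{1,2\}$, keep a set $F\in\cF_i$ containing $n$ if and only if $q_i(|F|)>\theta_i$. Keep all other members of all the families, and let
\[
\cG_j=\big\{F\setminus\{n\}\colon F\text{ is a kept member of }\cF_j\big\}\,.
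\]
We show that~\ref{it:min} and~\ref{it:cross} always hold and that~\ref{it:sum} holds in expectation. Then some value of $\theta_1$ gives all three.

\smallskip
\ref{it:min} For $j\geq3$ every set is kept. For $j\leq2$, stability and $m(\cF_j)<n$ provide a smallest member of $\cF_j$ that avoids $n$, and this member is kept.

\smallskip
\ref{it:cross} Suppose that kept sets $F_j\in\cF_j$, $j\in[r]$, have fewer than $t$ common points in $[n-1]$. Then they have exactly $t$ common points, one of which is $n$. If some $z\in[n]$ lay outside $F_1\cup F_2$, then replacing $F_1$ by $(F_1\setminus\{n\})\cup\{z\}\in\cF_1$ would leave only $t-1$ common points. Hence $F_1\cup F_2=[n]$, and so $|F_1|+|F_2|\geq n+t$. But both sets were kept, so $q_1(|F_1|)+q_2(|F_2|)>\theta_1+\theta_2=1$, contrary to~\eqref{eq:q}.

\smallskip
\ref{it:sum} For $j\in[r]$ and $A\subseteq[n-1]$ we have
\[
\mathbb P(A\in\cG_j)\cdot\mu_j'(|A|)\geq\mu_j\big(\cF_j\cap\{A,A\cup\{n\}\}\big)\,.
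\]
Indeed, if $j\leq2$ and $A\cup\{n\}$ is the only one of the two sets in $\cF_j$, then the probability is $q_j(|A|+1)$ and both sides equal $\mu_j(|A|+1)$. In every other case the probability is $1$ or the right-hand side is $0$. Summing over $A$ gives $\mathbb E\,\mu_j'(\cG_j)\geq\mu_j(\cF_j)$.
\end{proof}

\begin{prop}\label{prop:main}
Let $\mu_1,\dots,\mu_r$ be measures on $[n]$ such that $\mu_i$ and $\mu_j$ are compatible for all $i\neq j$. If $\cF_1,\dots,\cF_r\subseteq\ccP([n])$ are non-empty and $r$-cross $t$-intersecting, then there are $\ell\in[r]$ and $a$ with $t\leq a\leq\min_{j\neq\ell}m(\cF_j)$ such that
\[
\sum_{j\in[r]}\mu_j(\cF_j)\leq\mu_\ell\big(\cA(n,a,t)\big)+\sum_{j\neq\ell}\mu_j\big(\cB(n,a)\big)\,.
\]
\end{prop}

\begin{proof}
The hypotheses force $n\geq t$, and we use induction on $n$. If there is an $\ell$ such that $\cF_j=\{[n]\}=\cB(n,n)$ for all $j\neq\ell$, then $a=n$ works, because $\cF_\ell\subseteq\cA(n,n,t)$. This covers the case $n=t$.

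Otherwise two of the families, say $\cF_1$ and $\cF_2$, contain proper subsets of $[n]$. Take $\cG_1,\dots,\cG_r$ from Lemma~\ref{lem:delete}. By Lemma~\ref{lem:inherit} the induction hypothesis applies to these families and the measures $\mu_1',\dots,\mu_r'$. It gives $\ell$ and $a$ with $t\leq a\leq m(\cG_j)\leq m(\cF_j)$ for all $j\neq\ell$ and
\[
\sum_j\mu_j(\cF_j)\leq\sum_j\mu_j'(\cG_j)\leq\mu_\ell'\big(\cA(n-1,a,t)\big)+\sum_{j\neq\ell}\mu_j'\big(\cB(n-1,a)\big)\,.
\]
Now~\eqref{eq:lift} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bounded} and~\ref{thm:monotone}]
Any two non-increasing measures satisfy~\eqref{eq:comp}, so Proposition~\ref{prop:main} gives Theorem~\ref{thm:monotone}.

For Theorem~\ref{thm:bounded}, redefine $\mu_j(x)=0$ for $x>k_j$. This changes neither side of~\eqref{eq:bounded}. If $i\neq j$ and $x+y\geq n+t>k_i+k_j$, then $\mu_i(x)\mu_j(y)=0$. Thus $\mu_i$ and $\mu_j$ are compatible, and since $m(\cF_j)\leq k_j$, Proposition~\ref{prop:main} gives~\eqref{eq:bounded}.
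\end{proof}

\section{Concluding remarks}

For $r=2$ the range of $n$ in Theorem~\ref{thm:bounded} is best possible. If $k_1,k_2<n\leq k_1+k_2-t$, then the family of all $k_1$-sets and the family of all $k_2$-sets are $2$-cross $t$-intersecting. They violate~\eqref{eq:bounded} when $\mu_j$ is the indicator function of $\{k_j\}$.

Proposition~\ref{prop:main} also applies to measures covered by neither theorem. For instance, the product measures $\mu_j(x)=p_j^x(1-p_j)^{n-x}$ with $p_j\in(0,1)$ are pairwise compatible if $p_i+p_j\leq1$ for all $i\neq j$. So one of the $p_j$ may exceed $1/2$.

Finally,~\cite[Proposition~3.7]{GMPS} mixes the two settings and takes the largest necessary intersection point into account. This version follows from our lemmas as well.

\begin{remark}
Let $r_1\in\{0\}\cup\{2,\dots,r\}$. If $r_1\geq2$, let $k_1,\dots,k_{r_1}\in[n]$ satisfy~\eqref{eq:old}, with $i$ ranging over $[r_1]$, and let $\mu_1,\dots,\mu_{r_1}$ be arbitrary measures on $[n]$. For $j>r_1$ let $k_j=n$ and let $\mu_j$ be non-increasing. Let $b\in[n]$, and suppose that the families $\cF_j\subseteq\ccP([n])^{\leq k_j}$ are non-empty and that any $r$ sets, one from each family, have at least $t$ common points in $[b]$. Then~\eqref{eq:bounded} holds with the further restriction $a\leq b$.
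\end{remark}

\begin{proof}
Set $\mu_j(x)=0$ for $x>k_j$, and add to $\cF_j$ the sets $F\cap[b]$ with $F\in\cF_j$. The families remain $r$-cross $t$-intersecting, and now $m(\cF_j)\leq\min\{k_j,b\}$. If $r_1=0$, apply Proposition~\ref{prop:main}.

Otherwise assume $k_1\leq\dots\leq k_{r_1}$ and put $s=k_2$. The measures $\mu_1$ and $\mu_2$ are compatible because $n>k_1+k_2-t$, and $m(\cF_1),m(\cF_2)\leq s$. So we may apply Lemmas~\ref{lem:inherit} and~\ref{lem:delete} $n-s$ times. We arrive at families on $[s]$ with the measures
\[
w_j(x)=\sum_{k=0}^{k_j}\mu_j(k)\binom{n-s}{k-x}\,.
\]
These satisfy $w_j(x)\leq w_j(x-1)$ for $t\leq x\leq s$. For $j>r_1$ this holds because $\mu\mapsto\mu'$ preserves monotonicity. For $j\leq r_1$ it holds term by term, because $2(k-x)+1\leq2k_j-t\leq n-s$. Since $x,y\in[s]$ and $x+y\geq s+t$ force $x,y\geq t$, the $w_j$ are pairwise compatible. Proposition~\ref{prop:main} on $[s]$ and repeated use of~\eqref{eq:lift} give the claim.
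\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} R.~Ahlswede and L.~H. Khachatrian, \emph{The complete intersection theorem for systems of finite sets}, European J. Combin. \textbf{18} (1997), 125--136.

\bibitem{BTV} D.~Bertsimas, C.-P. Teo, and R.~Vohra, \emph{On dependent randomized rounding algorithms}, Oper. Res. Lett. \textbf{24} (1999), 105--114.

\bibitem{Borg} P.~Borg, \emph{The maximum product of weights of cross-intersecting families}, J. Lond. Math. Soc. (2) \textbf{94} (2016), 993--1018.

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko, and R.~Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961), 313--320.

\bibitem{FK} P.~Frankl and A.~Kupavskii, \emph{Uniform $s$-cross-intersecting families}, Combin. Probab. Comput. \textbf{26} (2017), 517--524.

\bibitem{FW} P.~Frankl and W.~H.~W. Wong, \emph{Analogues of Katona's and Milner's theorems for two families}, Discrete Math. \textbf{344} (2021).

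\bibitem{GMPS} P.~Gupta, Y.~Mogge, S.~Piga, and B.~Sch\"ulke, \emph{$r$-cross $t$-intersecting families via necessary intersection points}, Bull. Lond. Math. Soc. \textbf{55} (2023), 1447--1458. Statement numbers refer to arXiv:2010.11928.

\bibitem{HM} A.~J.~W. Hilton and E.~C. Milner, \emph{Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{18} (1967), 369--384.

\bibitem{HP} Y.~Huang and Y.~Peng, \emph{Non-empty pairwise cross-intersecting families}, arXiv:2306.03473.

\bibitem{JXXZ} Z.~Jia, Q.~Xiang, J.~Xiao, and H.~Zhang, \emph{Non-uniform cross-intersecting families}, arXiv:2411.18426.

\bibitem{LZ} A.~Li and H.~Zhang, \emph{On non-empty cross-$t$-intersecting families}, J. Combin. Theory Ser. A \textbf{210} (2025).

\bibitem{LLSY} S.~Li, D.~Liu, D.~Song, and T.~Yao, \emph{The maximum sum of sizes of non-empty cross $t$-intersecting families}, arXiv:2401.00253.

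\bibitem{SFQ} C.~Shi, P.~Frankl, and J.~Qian, \emph{On non-empty cross-intersecting families}, Combinatorica \textbf{42} (2022), 1513--1525.

\bibitem{WZ} J.~Wang and H.~Zhang, \emph{Nontrivial independent sets of bipartite graphs and cross-intersecting families}, J. Combin. Theory Ser. A \textbf{120} (2013), 129--141.

\bibitem{WLWF} Y.~Wu, Y.~Li, T.~Wu, and L.~Feng, \emph{Non-uniform pairwise cross $t$-intersecting families}, arXiv:2508.19725.

\bibitem{ZF} M.~Zhang and T.~Feng, \emph{A note on non-empty cross-intersecting families}, arXiv:2306.04330.

\end{thebibliography}

\end{document}
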